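\documentclass[11pt,a4paper,leqno]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{enumitem}
\setlist{nolistsep}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\la}{\lambda}
\newcommand{\pr}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{\textsc{Integrable quantum St\"ackel systems\\ with an arbitrary St\"ackel matrix}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimally quantized integrals of a St\"ackel system commute exactly when its
metric obeys the pre-Robertson condition, whereas separation of the Schr\"odinger
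equation requires the Robertson condition. We study both conditions for arbitrary
smooth St\"ackel matrices, in any dimension and signature. We prove that they are
equivalent for at most five degrees of freedom and inequivalent for six or more.
We show that the Robertson condition singles out explicit iterated warped products
of Benenti metrics, and that the pre-Robertson condition admits just two further
types of building block. For St\"ackel matrices whose rows lie on one analytic
curve we list all quantum integrable systems: these are the Benenti systems and one
exceptional family with six degrees of freedom. This extends and corrects the known
classification for monomial St\"ackel matrices.
\end{abstract}

\section{Introduction}

A natural Hamiltonian whose Hamilton--Jacobi equation separates in orthogonal
coordinates comes with a full set of quadratic integrals in involution, encoded in
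a St\"ackel matrix. Two things can go wrong when such a system is quantized: the
variables may cease to separate, and the integrals may cease to commute. For the
minimal quantization, which turns the kinetic energy into the Laplace--Beltrami
operator, both obstructions are known. Separation survives if and only if the Ricci
tensor is diagonal, which is the Robertson condition \cite{R,E,BCR1}. Commutativity
survives if and only if the weaker pre-Robertson condition of Benenti, Chanu and
Rastelli holds \cite{BCR2}. It remains to find the metrics that satisfy these
nonlinear conditions.

B\l aszak, Doma\'nski, Sergyeyev and Szablikowski \cite{BDSS} took up this problem
for St\"ackel matrices with monomial entries $\la_i^{\delta_r}$. They concluded
that in this class the two conditions are equivalent and hold only for the Benenti
systems. The Robertson condition is also quoted as a criterion of quantum
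integrability in \cite{DV}. Subsequent work has concentrated on changing the
quantization. B\l aszak, Marciniak and Doma\'nski \cite{BMD} found separable
quantizations of all monomial systems, Kress and Matveev \cite{KrM} did so for all
St\"ackel systems, and scalar corrections were studied in \cite{CDR}. These results
do not tell which systems need no correction.

On the geometric side, Rajaratnam and McLenaghan \cite{RM}, continuing the work of
Eisenhart \cite{E} and of Kalnins and Miller (see \cite{K}), classified the
St\"ackel metrics with \emph{diagonal curvature}, that is, with $R_{ikkj}=0$ for all
distinct $i,j,k$. The Robertson condition only asks for the vanishing of a weighted
sum of these components over $k$, so for $n\geqslant4$ it is a priori weaker.

Here we treat both conditions with no restriction on the St\"ackel matrix. The idea
of looking at zeros and poles is taken from \cite{BDSS}. To use it for smooth
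entries we replace each row of the matrix by its Zariski closure. The key fact is
then that every pole of the contravariant metric which couples several variables is
shared by exactly two or exactly six of its components. Poles of the first kind
lead to Benenti metrics. Poles of the second kind are responsible for the difference
between the two conditions. They occur already for the exponents
$(6,4,3,2,1,0)$, so the equivalence asserted in \cite[Theorem~3.2]{BDSS} has an
exception; we show that it is essentially the only one.

All our results are local and concern real orthogonal separation coordinates.
Separability of the Schr\"odinger equation means free separability in the sense of
\cite{BCR1}.

Section~2 fixes the notation and states the results we rely on. In Section~3 we
describe the poles of the metric and compare the two conditions. Section~4 contains
the classification. Examples are given in Section~5, and Section~6 relates the
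exceptional systems to other quantizations.

\section{Preliminaries}

Consider the separation relations
\begin{equation}\label{sr}
\sum_{r=1}^n S_i^r(\la_i)H_r=\tfrac12 f_i(\la_i)\mu_i^2+\sigma_i(\la_i),
\qquad i=1,\dots,n,
\end{equation}
with smooth real coefficients on a box, i.e., a product of intervals. All sums are
written explicitly. Let $s_i$ be the $i$th row of the St\"ackel matrix $S$, let
$D=\det S$, and let $D_i$ be the cofactor of $S_i^1$, which is independent of
$\la_i$. We assume that $D$, $D_i$ and $f_i$ vanish nowhere. Solving \eqref{sr}
gives $H_r=\frac12\sum_iK_r^{ii}\mu_i^2+V_r$. The \emph{St\"ackel metric} $g$ is
defined by $g^{ii}=K_1^{ii}$, so that
\begin{equation}\label{phi}
g^{ii}=f_i\vp_i,\qquad \vp_i=\frac{D_i}{D},\qquad
\sum_iD_is_i=(D,0,\dots,0).
\end{equation}

The row vector $\vp=(\vp_1,\dots,\vp_n)$ satisfies
$\pr_i\vp=-\vp_i(\pr_is_i)S^{-1}$. Differentiating again, we see that each
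$V=\vp_k$ solves
\begin{equation}\label{lc}
\pr_i\pr_jV=(\pr_j\log\vp_i)\,\pr_iV+(\pr_i\log\vp_j)\,\pr_jV,\qquad i\ne j.
\end{equation}
The coefficients are unchanged if $\vp_i$ is replaced by $g^{ii}$. It is classical
that a diagonal metric is a St\"ackel metric if and only if all $g^{kk}$ solve
\eqref{lc}, and that the solutions of \eqref{lc} are then exactly the
\emph{separable potentials} $\sum_i\tau_i(\la_i)\vp_i$, see \cite{E,BCR1}.

Let $\nu=\sum_i\tau_i\vp_i$ be a nonvanishing separable potential. Replacing the
first column of $S$ by $(\tau_i)$ turns $D$ into $\nu D$ and keeps all $D_i$. Hence
$\nu g$ is a St\"ackel metric, and $1/\nu$ is one of its separable potentials. This
is the St\"ackel transform \cite{BKM}.

Two sets of relations \eqref{sr} are \emph{equivalent} if they differ by changes of
the individual coordinates, multiplication of the $i$th relation by a function of
$\la_i$, and a constant linear change of the $H_r$ that preserves $H_1$ up to a
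factor. A St\"ackel metric in given coordinates determines $S$ and the $f_i$ up to
equivalence. Indeed, $V_1$ determines the other $V_r$ up to constants, so
$S^{-1}\tilde S$ is constant whenever $S$ and $\tilde S$ have the same $\vp$.

The minimal quantization of $H_r$ is
\begin{equation}\label{q}
\hat H_r=-\tfrac12\hslash^2\sum_{i,j}\nabla_iK_r^{ij}\nabla_j+V_r,
\end{equation}
where $\nabla$ is the Levi-Civita connection of $g$. Put
$\Gamma_i=-\pr_i\log\bigl(|\det g|^{1/2}|g^{ii}|\bigr)$.

\begin{theorem}{\rm(\cite{BCR1,BCR2})}
The equation $\hat H_1\Psi=E\Psi$ is freely separable in the coordinates $\la$ if
and only if the Robertson condition
\begin{equation}\label{rc}
R_{ij}=\tfrac32\pr_i\Gamma_j=0,\qquad i\ne j,
\end{equation}
holds. The operators \eqref{q} commute pairwise if and only if the pre-Robertson
condition
\begin{equation}\label{prc}
\pr_j\bigl(\pr_i\Gamma_i-\tfrac12\Gamma_i^2\bigr)=0,\qquad i\ne j,
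\end{equation}
holds.
\end{theorem}

Both conditions can be expressed through one function. Set
\begin{equation}\label{u}
F=\frac{D^{n-2}}{D_1\cdots D_n},\qquad u=|Ff_1\cdots f_n|^{1/4}.
\end{equation}
Then $|\det g|^{1/2}K_r^{ii}$ is $u^2$ times a function independent of $\la_i$.
Therefore $\Gamma_i=-2\pr_i\log u$ and
$\pr_i\Gamma_i-\frac12\Gamma_i^2=-2\pr_i^2u/u$. Call a function \emph{factorized}
if it is a product of functions of one variable. Thus \eqref{rc} says that $u$, or
equivalently $F$, is factorized, while \eqref{prc} says that $v=u$ solves
\begin{equation}\label{hill}
\pr_j\left(\frac{\pr_i^2v}{v}\right)=0,\qquad i\neq j.
\end{equation}

We shall prove that:
\begin{itemize}
\item \eqref{prc} implies \eqref{rc} for $n\leqslant5$, and for no larger $n$
(Theorem~\ref{five});
\item \eqref{rc} is equivalent to diagonal curvature for every $n$
(Theorem~\ref{five});
\item the metrics satisfying \eqref{prc} are iterated warped products with four
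types of base, and the first two types generate exactly the metrics satisfying
\eqref{rc} (Theorem~\ref{main});
\item if all rows of $S$ are given by the same analytic functions, then
\eqref{prc} holds only for the Benenti class and for one explicit family with $n=6$
(Theorem~\ref{curve}).
\end{itemize}
Below, \emph{locally} means in a neighbourhood of every point of a dense open set.
By continuity, if \eqref{rc} or \eqref{prc} holds locally, then it holds everywhere.

\section{Classical St\"ackel systems and their poles}

We first make the problem algebraic. Near any point choose a real linear form
$\ell$ with $\ell(s_i)\ne0$ for all $i$, and divide the $i$th relation by
$\ell(s_i)$. From now on $\ell(s_i)=1$. Let $C_i\subset\CC^n$ be the Zariski closure
of the image of $s_i$. Descending chains of closed sets stabilize, so every interval
contains a subinterval on which further shrinking does not change $C_i$. We work on
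a product of such intervals.

Each $C_i$ is then irreducible. Indeed, if a product of two polynomials vanishes on
$s_i$ and the first does not, then the second vanishes on a subinterval, and hence
on $C_i$. The dimension of $C_i$ may be zero, or greater than one. Every sub-box has
Zariski dense image in
\[
X=C_1\times\dots\times C_n .
\]
So $D$, $D_i$, $\vp_i$ and $F$ are rational functions on $X$, and an algebraic
identity holds on $X$ if and only if it holds on the box. We write $x_i$ for a point
of $C_i$. In computations on $X$, the symbol $\pr_i$ denotes an arbitrary rational
vector field on $C_i$. The derivation of \eqref{lc} for $V=\vp_k$ remains valid for
such fields.

For a prime divisor $Z\subset X$ let $I(Z)$ be the set of indices on which $Z$
depends. Thus $i\in I(Z)$ if and only if $Z$ dominates $\prod_{j\ne i}C_j$, and $Z$
is pulled back from $\prod_{i\in I(Z)}C_i$. We call $Z$ \emph{mixed} if
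$|I(Z)|\geqslant2$. A mixed divisor dominates every $C_i$. When studying mixed
divisors we may therefore replace the $C_i$ by smooth dense open subsets, or by
normal projective models.

\begin{lemma}\label{split}
Let $\Phi\neq0$ be a rational function on $X$ and let $i\ne j$. Then
$\pr_i\pr_j\log\Phi=0$ identically if and only if no zero or pole $Z$ of $\Phi$ has
$i,j\in I(Z)$. In particular, $\Phi$ is factorized if and only if it has no mixed
zeros or poles.
\end{lemma}

\begin{proof}
On $X$, as on the box, the differential condition is equivalent to
\[
\frac{\Phi(x_i,x_j)\,\Phi(x_i',x_j')}{\Phi(x_i,x_j')\,\Phi(x_i',x_j)}=1,
\]
where the other arguments are suppressed. If this holds, then $\Phi$ is a function
independent of $x_i$ times a function independent of $x_j$, so no zero or pole
depends on both. Conversely, if no zero or pole depends on both, then all of them
cancel on the left-hand side. On the product of normal projective models the
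left-hand side is therefore constant, and it equals $1$ for $x_i'=x_i$.
\end{proof}

The factors in such decompositions are obtained by freezing variables. Hence they
can be taken rational, and real if $\Phi$ is real.

\begin{lemma}\label{simple}
All mixed zeros of $D,D_1,\dots,D_n$ are simple.
\end{lemma}

\begin{proof}
Each $D_k$ is a determinant of the same kind as $D$, so it suffices to treat $D$.
Let $Z$ be a mixed zero of $D$ and let $I=I(Z)$. For $i\in I$ the divisor $Z$
dominates $\prod_{j\ne i}C_j$, so the rows $s_j$, $j\ne i$, are independent at a
general point of $Z$. Near such a point of $Z$ the matrix $S$ has rank $n-1$, and
its adjugate is $\xi a$, where the column $\xi$ spans $\ker S$ and the row $a$ has
$a_i\ne0$ for $i\in I$. At these points
\[
dD=\sum_i a_i\,(ds_i)\,\xi .
\]
Suppose that $dD$ vanishes at the points of $Z$. The summands are covectors on
different factors of $X$, so $(ds_i)\xi=0$ for each $i\in I$.

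Freeze the $x_j$, $j\notin I$, at general values, and let $Z'$ be the resulting
slice of $Z$. Along $Z'$ we have $S\,d\xi=-(dS)\xi=0$. Hence $\ker S$ is spanned by
a constant vector $\xi_0$ on an open piece of $Z'$. Since $|I|\geqslant2$, this
piece has Zariski dense image in $C_i$ for every $i\in I$. So $s_i\xi_0=0$ on all of
$C_i$ for $i\in I$, and the frozen rows annihilate $\xi_0$ as well. Thus $D=0$ for
all $x_i$, $i\in I$, and general values of the other variables, which is impossible.
\end{proof}

For a mixed zero $Z$ of $D$ put
\[
J(Z)=\{k:\ D_k|_Z\not\equiv0\}.
\]
By Lemma~\ref{simple}, $\ord_Z\vp_k=-1$ for $k\in J(Z)$ and $\ord_Z\vp_k=0$
otherwise. Since $D_k$ is independent of $x_k$, we have
\begin{equation}\label{ord}
I(Z)\subset J(Z),\qquad \ord_ZF=(n-2)-(n-|J(Z)|)=|J(Z)|-2 .
\end{equation}
We refer to the mixed zeros of $D$ as the \emph{poles of the metric}.

Suppose that $J(Z)=\{i,j\}$. Then \eqref{phi} gives $D_is_i+D_js_j=0$ on $Z$.
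Applying $\ell$, we find
\begin{equation}\label{diag}
D_i=-D_j,\qquad s_i=s_j\qquad\text{on }Z.
\end{equation}
As $Z$ dominates $C_i$ and $C_j$ and has codimension one, $C_i=C_j$ is a curve and
$Z$ is the \emph{diagonal} $Z_{ij}=\{x_i=x_j\}$. Conversely, if $C_i=C_j$ is a
curve, then $Z_{ij}$ is a pole of the metric with $J(Z_{ij})=\{i,j\}$. All other
poles of the metric will be called \emph{exceptional}.

\begin{proposition}\label{key}
Suppose that the pre-Robertson condition holds. Then, locally:
\begin{enumerate}[label={\rm(\roman*)}]
\item no $\vp_k$ has a mixed zero;
\item every exceptional pole $Z$ has $|J(Z)|=6$;
\item for exceptional poles $Z,Z'$ the sets $I(Z)$ and $I(Z')$ are equal or
disjoint;
\item there is a real rational function $P$ on $X$ such that $F/P^4$ is factorized
and the mixed part of the divisor of $P$ is the sum of the exceptional poles.
\end{enumerate}
In particular, the Robertson condition holds if and only if there are no exceptional
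poles.
\end{proposition}

\begin{proof}
By \eqref{hill}, $\pr_i^2u=\omega_i(\la_i)u$ on the box. Choose a basis
$y_i,\,y_it_i$ of solutions of this ordinary differential equation with $y_i\ne0$;
then $t_i'\ne0$. Solving for one variable after another, we see that $u/\prod_iy_i$
is a real polynomial of degree at most one in each $t_i$. Removing its factors that
depend on a single variable, we obtain
\begin{equation}\label{FP}
F=P(t_1,\dots,t_n)^4\prod_ib_i(\la_i).
\end{equation}
The irreducible factors $P_\gamma$ of $P$ depend on pairwise disjoint sets
$I_\gamma$ of variables, and $|I_\gamma|\geqslant2$.

We claim that every $t_i$ occurring in $P$ is a rational function on $C_i$. Write
$P=\alpha t_i+\beta$. The ratio $\theta=\beta/\alpha$ is a nonconstant function of
the other variables, since $P$ has no factor depending on $t_i$ alone. Freeze the
other variables in \eqref{FP} in two ways and divide. This shows that
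\[
\frac{(t_i+\theta)^4}{(t_i+\theta_0)^4}\in\CC(C_i)
\]
for one fixed number $\theta_0$ and infinitely many numbers $\theta$. Five distinct
powers $(t+\theta)^4$ span all polynomials of degree at most four. Hence
$t_i/(t_i+\theta_0)^4$ and $1/(t_i+\theta_0)^4$ lie in $\CC(C_i)$, and so does $t_i$.

Thus $P$ is a rational function on $X$. By Lemma~\ref{split},
$\ord_ZF=4\ord_ZP$ for every mixed $Z$. Shrink the $C_i$ so that the $t_i$
occurring in $P$ are regular submersions. Then $P$ is regular and its zeros are
simple. Moreover, each zero $Z$ dominates one hypersurface $P_\gamma=0$, and so has
$I(Z)=I_\gamma$. In particular, $\ord_ZF\in\{0,4\}$ for all mixed $Z$.

By Lemma~\ref{simple}, a mixed zero of $\vp_k$ would be a zero of $D_k$ but not of
$D$, and hence a pole of $F$. This proves (i). By \eqref{ord}, the zeros of $P$ are
exactly the exceptional poles, and they have $|J(Z)|-2=4$. This gives (ii)--(iv).
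The last assertion follows from Lemma~\ref{split}.
\end{proof}

\begin{theorem}\label{five}
Let $g$ be a St\"ackel metric of dimension $n$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $n\leqslant5$, then the pre-Robertson and Robertson conditions are
equivalent. For every $n\geqslant6$ there is a Riemannian St\"ackel metric that
satisfies the first but not the second.
\item For any $n$, the Robertson condition holds if and only if $R_{ikkj}=0$ for all
distinct $i,j,k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) An exceptional pole requires six indices. For $n\geqslant6$ take the product of
the metric \eqref{ex} below with a Euclidean space.

(b) For a St\"ackel metric and distinct $i,j,k$ one has
$R_{ikkj}=\frac34g_{kk}\,\pr_i\pr_j\log|g_{kk}|$, see \cite{E,RM}. Under the
Robertson condition, $\vp_k$ has no mixed zeros and its only mixed poles are
diagonals $Z_{kl}$. None of these depends on both $i$ and $j$, so $R_{ikkj}=0$ by
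Lemma~\ref{split}. The converse follows by contraction.
\end{proof}

\section{The Benenti class and its extensions}

The \emph{Benenti metrics} of dimension $m$ correspond to $S_i^r=\la_i^{m-r}$. They
are
\begin{equation}\label{ben}
\sum_{i=1}^m\frac{\Delta_i}{f_i(\la_i)}\,d\la_i^2,\qquad
\Delta_i=\prod_{j\ne i}(\la_i-\la_j).
\end{equation}
The Vandermonde formula gives $F=\pm1$, so they satisfy the Robertson condition, as
is well known \cite{E,BDSS}. We shall combine them by warped products
\begin{equation}\label{wp}
g=g_B+\sum_aw_a\,g_a .
\end{equation}
Here the indices are partitioned into a set $B$ of size $m\geqslant1$ and sets $N_a$
of sizes $n_a$; there may be no sets $N_a$. The diagonal metrics $g_B$ and $g_a$
involve only the variables from $B$ and $N_a$ respectively, and the functions $w_a$
depend only on the variables from $B$.

\begin{lemma}\label{warp}
The metric \eqref{wp} is a St\"ackel metric if and only if $g_B$ and all $g_a$ are
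St\"ackel metrics and each $1/w_a$ is a separable potential of $g_B$. In this case
let $u_B$ be the function \eqref{u} of $g_B$, and put
\begin{equation}\label{v}
v=u_B\prod_a|w_a|^{n_a/4}.
\end{equation}
Then $g$ satisfies \eqref{prc} if and only if all $g_a$ do and $v$ solves
\eqref{hill}. It satisfies \eqref{rc} if and only if all $g_a$ do and $v$ is
factorized.
\end{lemma}

\begin{proof}
Consider \eqref{lc} with $V=g^{kk}$. For $i,j$ in different parts of the partition
it holds identically. For $i,j\in B$ and for $i,j\in N_a$ it gives the stated
conditions. The definition of $\Gamma_i$ shows that $u$ is a constant multiple of
$v\prod_au_a$, where $u_a$ belongs to $g_a$. These factors depend on disjoint sets
of variables, and the rest follows.
\end{proof}

\begin{lemma}\label{pot}
For $m\geqslant2$, the nonzero factorized separable potentials of \eqref{ben} are
the constant multiples of $1$ and of $\prod_i(\la_i-c)^{-1}$, where $c$ is a
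constant.
\end{lemma}

\begin{proof}
Put $y_i(\la_i)=\pr_i\log V$. Then \eqref{lc} reads $(\la_i-\la_j)y_iy_j=y_i-y_j$.
If one $y_i$ has a zero, then all of them vanish identically. Otherwise
$\la_i+1/y_i=\la_j+1/y_j$ is a constant $c$.
\end{proof}

We return to the notation of Section~3. Put two distinct indices $i,j$ in the same
\emph{class} if $C_i=C_j$ is a curve. The remaining indices form classes of size one.

\begin{lemma}\label{class}
Let $E$ be a class. Let $P\ne0$ be a real rational function such that, for every
$i\in E$, the mixed part of the divisor of $P\vp_i$ is
$-\sum_{j\in E\setminus\{i\}}Z_{ij}$. Then there is a real rational separable
potential $\nu=\sum_{i\in E}\tau_i\vp_i\neq0$ such that $P\nu$ is factorized. If
$|E|\geqslant2$, then the common curve has a real birational parameter $z$, and
\begin{equation}\label{cl}
\vp_i=\frac{\kappa_i(z_i)\,\nu}{\Delta_i},\qquad
\Delta_i=\prod_{j\in E\setminus\{i\}}(z_i-z_j),\qquad i\in E,
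\end{equation}
with rational functions $\kappa_i$.
\end{lemma}

\begin{proof}
If $E=\{i\}$, take $\nu=\vp_i$. Otherwise let $i\ne j$ lie in $E$, and freeze all
variables except $x_i,x_j$ at general values. As a function of $x_j$ on the smooth
complete model of the curve, $P\vp_i$ has divisor $\Theta-x_i$, where $\Theta$ does
not depend on the general point $x_i$. So two distinct points are linearly
equivalent, and the curve has genus zero. Its real points are Zariski dense, so it
has a real birational parameter $z$.

By Lemma~\ref{split}, $P\vp_i\Delta_i=\prod_{l=1}^nc_{il}(x_l)$. On $Z_{ij}$ we have
$\Delta_i/\Delta_j=-1$, and $\vp_i/\vp_j=-1$ by \eqref{diag}. Hence
$\prod_lc_{il}/c_{jl}=1$ on $Z_{ij}$, and so $c_{il}/c_{jl}$ is constant for
$l\ne i,j$. For each $l$ let $c_l$ be one of the proportional functions $c_{il}$,
$i\in E\setminus\{l\}$. Then \eqref{cl} holds with $\nu=P^{-1}\prod_lc_l$. Finally,
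the identity $\sum_{i\in E}z_i^{|E|-1}/\Delta_i=1$ gives
$\nu=\sum_{i\in E}z_i^{|E|-1}\vp_i/\kappa_i$.
\end{proof}

The function $z_i$ is not constant on any subinterval, so locally it can serve as
the $i$th coordinate.

\begin{proposition}\label{six}
A six-dimensional St\"ackel metric satisfies the pre-Robertson condition if and only
if locally $g=Qg_0$, where $g_0$ is a St\"ackel metric satisfying the Robertson
condition, $Q$ is a separable potential of $g_0$, and $Qu_0$ solves \eqref{hill}.
Here $u_0$ is the function \eqref{u} of $g_0$.
\end{proposition}

\begin{proof}
For $n=6$ the St\"ackel transform by $\nu$ multiplies $F$ by $\nu^4$. So $Qg_0$ has
$u=|Q|u_0$, which proves sufficiency.

Conversely, take $P$ from Proposition~\ref{key}. For an exceptional pole $Z$ the set
$J(Z)$ contains all six indices. Hence Lemma~\ref{class} applies with this $P$ to
any class. Put $g_0=\nu g$ and $Q=1/\nu$. Then $\nu^4F=(P\nu)^4\cdot F/P^4$ is
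factorized, so $g_0$ satisfies the Robertson condition, and $|Q|u_0=u$ solves
\eqref{hill}.
\end{proof}

We can now prove the main result. The metrics of types (A) and (B) below are those
obtained in \cite{RM} under the assumption of diagonal curvature. The device of
sorting the coordinates by mutual dependence is also used there.

\begin{theorem}\label{main}
The operators \eqref{q} commute pairwise if and only if locally, after
reparametrizing the individual coordinates, $g$ has the form \eqref{wp}, where each
$g_a$ is a St\"ackel metric satisfying the pre-Robertson condition and one of the
following holds:
\begin{enumerate}[label={\rm(\Alph*)}]
\item $m=1$ and the $w_a$ are arbitrary;
\item $m\geqslant2$, $g_B$ is a Benenti metric \eqref{ben}, and each $w_a$ equals
$1$ or $\prod_{i\in B}(\la_i-c_a)$ with a constant $c_a$;
\item $m=6$, $g_B=Qg_0$ is as in Proposition~\ref{six}, and all $w_a=1$;
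\item $m=2$, $n\geqslant6$, $g_B$ is a St\"ackel metric, the $1/w_a$ are separable
potentials of $g_B$, and the function \eqref{v} solves \eqref{hill}.
\end{enumerate}
The Schr\"odinger equation is freely separable if and only if $g$ is locally
obtained by iterating {\rm(A)} and {\rm(B)} alone.
\end{theorem}

\begin{proof}
Sufficiency in both statements follows from Lemmas~\ref{warp} and \ref{pot} and
Proposition~\ref{six}. Assume now that the pre-Robertson condition holds.

\emph{Step 1: blocks.} For $i\ne k$ write $i\to k$ if $\vp_k$ depends on $x_i$. If
$i\to j\to k$ and $i\ne k$, then $i\to k$. Indeed, otherwise \eqref{lc} with
$V=\vp_k$ would give $(\pr_i\log\vp_j)\,\pr_j\vp_k=0$. So the indices fall into
\emph{blocks}, where distinct $i,j$ belong to one block if $i\to j$ and $j\to i$.
The arrows define a partial order on the blocks.

Distinct indices $i,j$ lie in one block if and only if $i,j\in I(Z)$ for some pole
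$Z$ of the metric. One implication follows from $I(Z)\subset J(Z)$. For the other,
\eqref{lc} with $V=\vp_i$ gives
\[
\pr_i\pr_j\log\vp_i=(\pr_i\log\vp_j)(\pr_j\log\vp_i),
\]
which is nonzero for suitable vector fields. Now apply Lemma~\ref{split} and
Proposition~\ref{key}(i).

\emph{Step 2: the warped product.} Choose a block $B$ that receives no arrow from
outside. Then the $\vp_i$, $i\in B$, depend only on the variables from $B$. Each set
$I(Z)$ lies within one block. So for $k\notin B$ Lemma~\ref{split} gives
$\vp_k=\rho_k\chi_k$, where $\rho_k$ depends only on the variables from $B$ and
$\chi_k$ only on the others. For $i\in B$ and $j,k\notin B$, equation \eqref{lc}
with $V=\vp_k$ becomes
\[
\pr_i\log(\rho_k/\rho_j)\cdot\pr_j\chi_k=0 .
\]
Group the indices outside $B$ into sets $N_a$ according to proportionality of the
$\rho_k$, and normalize so that $\rho_k=\rho_a$ for $k\in N_a$. Then $\chi_k$
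depends only on the variables from its own set $N_a$. This is \eqref{wp} with
$w_a=1/\rho_a$. If $m=1$, we have type (A). From now on $m\geqslant2$.

\emph{Step 3: no exceptional pole has $I(Z)\subset B$.} By Step~1 the block $B$ is
then a class, and Lemma~\ref{class} applies to it with $P=1$. By \eqref{cl},
$\nu g_B$ is a Benenti metric in the coordinates $z_i$, and $1/\nu$ is a factorized
separable potential of it. By Lemma~\ref{pot}, $\nu$ is proportional to $1$ or to
$\prod_i(z_i-c)$. In the second case put $\tilde z_i=1/(z_i-c)$. Then
\[
\frac{\prod_j(z_j-c)}{\Delta_i}
=\frac{(-1)^{m-1}\tilde z_i^{\,m-2}}{\prod_{j\ne i}(\tilde z_i-\tilde z_j)} .
\]
So in both cases $g_B$ is a Benenti metric. The $\rho_a$ have no mixed zeros. They
have no mixed poles either, since $J(Z_{ij})=\{i,j\}\subset B$ for $i,j\in B$. Hence
they are factorized, and Lemmas~\ref{warp} and \ref{pot} give type (B).

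\emph{Step 4: some exceptional pole $Z$ has $I(Z)\subset B$.} If $m=2$, then
Lemma~\ref{warp} gives type (D). Let $m\geqslant3$.

First, $I(Z)=B$. Otherwise take $i\in I(Z)$ and $k\in B\setminus I(Z)$. Some pole
depends on both $i$ and $k$, and by Proposition~\ref{key}(iii) it is a diagonal. So
$C_i=C_k$. The exchange of $x_i$ and $x_k$ preserves $D$ and permutes the $D_l$, up
to signs. It carries $Z$ to an exceptional pole with index set
$(I(Z)\setminus\{i\})\cup\{k\}$. This set meets $I(Z)$ without being equal to it,
contrary to Proposition~\ref{key}(iii).

Next, if $\rho=\rho_a$ has no pole along $Z$, then it is constant. To see this, let
$h=0$ be a local equation of $Z$ at a general point. Take general vector fields
$\pr_i$, $i\in B$, so that $\pr_ih\ne0$. The function $\rho$ solves \eqref{lc} for
$i,j\in B$, and each $\vp_i$, $i\in B$, has a simple pole along $Z$. The polar part
of \eqref{lc} gives
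\[
\frac{\pr_i\rho}{\pr_ih}+\frac{\pr_j\rho}{\pr_jh}=0\quad\text{on }Z,
\qquad i\ne j .
\]
As $m\geqslant3$, all these ratios vanish, so $\rho$ has a constant value $c$ on
$Z$. Suppose that $\rho-c$ vanishes to a finite order $d\geqslant1$. Comparing the
terms of order $h^{d-2}$ in \eqref{lc}, we get $d(d-1)=-2d$, which is absurd. Thus
$\rho=c$.

It follows that $J(Z)$ is the union of $B$ and of those $N_a$ for which $\rho_a$ is
not constant. So the part of $g$ with indices in $J(Z)$ is a direct factor of
dimension six. It satisfies the pre-Robertson condition by Lemma~\ref{warp}. Taking
it as a new base and applying Proposition~\ref{six}, we obtain type (C).

In all cases the $g_a$ satisfy the pre-Robertson condition by Lemma~\ref{warp}. If
$g$ satisfies the Robertson condition, then Step~4 does not occur and the $g_a$
satisfy the Robertson condition too. Induction on $n$ proves the last statement.
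\end{proof}

An Einstein metric has diagonal Ricci tensor in any orthogonal coordinates. Hence
every orthogonal separation of the geodesic Hamilton--Jacobi equation on an Einstein
manifold, of any dimension and signature, is locally obtained by iterating (A)
and~(B).

Types (A) and (B) are fully explicit. Types (C) and (D) still contain the condition
\eqref{hill}, in six and in two variables respectively, and we do not enumerate its
solutions in general. We do solve it for the following class, which contains the
one studied in \cite{BDSS}.

\begin{theorem}\label{curve}
Let $n\geqslant2$ and $S_i^r=s^r(\la_i)$, where $s^1,\dots,s^n$ are real analytic
functions on an interval, and let $f_i,\sigma_i$ be arbitrary. The operators
\eqref{q} commute pairwise if and only if the separation relations are locally
equivalent either to those of the Benenti class, or to
\begin{equation}\label{exc}
A(z_i)H_1+q(z_i)\sum_{r=2}^6z_i^{6-r}H_r
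=\tfrac12c_i\,q(z_i)^5\mu_i^2+\sigma_i(z_i),\qquad i=1,\dots,6 .
\end{equation}
Here the $c_i$ are nonzero constants, and $A$ and $q$ are real binary forms of
degrees $6$ and $2$, written in the affine coordinate $z$, with no common root in
$\CC\cup\{\infty\}$. The systems \eqref{exc} violate the Robertson condition.
\end{theorem}

\begin{proof}
Assume the pre-Robertson condition. By analyticity all $C_i$ equal one variety $C$,
which is not a point. Permutations of the variables permute the exceptional poles.
By Proposition~\ref{key}(iii), for an exceptional pole $Z$ the set $I(Z)$, and hence
$J(Z)$, must contain all indices. So exceptional poles can occur only for $n=6$.

Suppose that $\dim C\geqslant2$, so that $n\geqslant3$. Then there are no diagonals,
and by Proposition~\ref{key}(i) the cofactor $D_n$ has no mixed zeros. So $D_n$ is
factorized, although it vanishes for $x_1=x_2$. This contradiction shows that $C$ is
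a curve. Thus all indices form one class and one block. If there are no exceptional
poles, Step~3 above shows that $g$ is a Benenti metric.

Now let $n=6$ and let exceptional poles be present. Apply Lemma~\ref{class} with $P$
from Proposition~\ref{key}. From $\sum_iS_i^1\vp_i=1$ and \eqref{cl} we get
\[
Q:=\frac1\nu=\sum_i\frac{\psi_i(z_i)}{\Delta_i}
\]
with rational $\psi_i$. Since $Q/P$ is factorized, $Q$ has no poles along the
diagonals. Hence all $\psi_i$ equal one function $\psi$, and the relations are
equivalent to
\begin{equation}\label{psi}
\psi(z_i)H_1+\sum_{r=2}^6z_i^{6-r}H_r=\tfrac12f_i(z_i)\mu_i^2+\sigma_i(z_i),
\qquad\text{for which}\quad u=|Q|\prod_i|f_i|^{1/4}.
\end{equation}
It remains to decide when such relations, with rational $\psi$, satisfy \eqref{prc}
but not \eqref{rc}.

Both \eqref{exc} and \eqref{psi} keep their form under real M\"obius changes of $z$,
after rescaling the relations. Sending a regular point of $\psi$ to infinity, we may
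assume that $\psi=A/q$ with coprime polynomials $A,q$ and $\deg A\leqslant\deg q+4$.
On the algebra $\CC[\zeta]/(q)$ consider the pairing
\[
\langle a,b\rangle=\sum_{q(c)=0}\Res_{\zeta=c}\frac{abA}{q}\,d\zeta .
\]
It is nondegenerate because $A$ is invertible in this algebra. By the residue
theorem,
\[
Q=-\Bigl\langle\frac1{\zeta-z_1},\ \prod_{j=2}^6\frac1{\zeta-z_j}\Bigr\rangle,
\qquad\text{where}\quad
\frac1{\zeta-z}\equiv-\frac{q(\zeta)-q(z)}{(\zeta-z)\,q(z)}\pmod{q(\zeta)} .
\]
As $z$ runs over an interval, the elements $1/(\zeta-z)$ span the algebra. So do
their products with a fixed unit. Therefore the functions $z_1\mapsto Q$, for
varying $z_2,\dots,z_6$, span a space of dimension $\deg q$.

Condition \eqref{hill} puts the functions $z_1\mapsto u$ in the solution space of
one linear second-order equation, so it forces $\deg q\leqslant2$. As $Q$ is
symmetric, it is factorized if and only if $\deg q=1$. We are left with $\deg q=2$.
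The last display then shows that $\Pi=Q\prod_iq(z_i)$ is a symmetric polynomial of
degree one in each variable. It is not factorized, so
$\pr_i\pr_j\log\Pi\not\equiv0$ for all $i\ne j$. Write $u=|\Pi|\prod_ib_i$, where
$b_i=|f_i|^{1/4}/|q(z_i)|$. Then
\begin{equation}\label{last}
\pr_j\left(\frac{\pr_i^2u}{u}\right)=2\,\frac{b_i'}{b_i}\;\pr_i\pr_j\log\Pi .
\end{equation}
Thus \eqref{hill} holds if and only if $f_i=c_iq^4$. Multiplying \eqref{psi} by
$q(z_i)$ gives \eqref{exc}, and both implications are proved.
\end{proof}

\begin{corollary}\label{mono}
Let $S_i^r=\la_i^{\delta_r}$ with real exponents $\delta_1>\dots>\delta_n=0$, where
$\la_i>0$ unless the exponents are integers. Put $\varkappa=\delta_{n-1}$. The
Robertson condition holds if and only if $\delta_r=(n-r)\varkappa$ for all $r$. The
pre-Robertson condition holds in exactly one further case:
\[
n=6,\qquad(\delta_1,\dots,\delta_6)=\varkappa\,(6,4,3,2,1,0),\qquad
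f_i=c_i\la_i^{2-2\varkappa}.
\]
\end{corollary}

\begin{proof}
A set of $k$ real numbers has exactly $2k-1$ pairwise sums, repetitions of a summand
allowed, if and only if it is an arithmetic progression. For a system equivalent to
a Benenti system, the pairwise products of the entries of a row span a space of
dimension $2n-1$. So the exponents form a progression. The converse follows by
putting $z=\la^\varkappa$.

For a system equivalent to \eqref{exc}, the same count for the last five entries of
a row gives $\delta_r=(6-r)\varkappa$, $r\geqslant2$. Both $z$ and $\la^\varkappa$
generate the field of ratios of these entries, so after a M\"obius change
$z=\la^\varkappa$. Then $z^{\delta_1/\varkappa}$ is a multiple of $A/q$ plus a
polynomial of degree at most four. Hence $A/q$ is a polynomial. So $q$ has its
double root at infinity, $\deg A=6$, and $\delta_1=6\varkappa$. For these exponents
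\eqref{last} holds with $q=1$ and $\Pi=\sum_iz_i$. It shows that \eqref{prc} is
satisfied exactly when the $f_i$ are constant in the coordinates $z_i$, that is,
when $f_i=c_i\la_i^{2-2\varkappa}$ in the original coordinates.
\end{proof}

The first assertion is Theorem~4.2 of \cite{BDSS}, extended to real exponents. The
second corrects Theorem~3.2 of that paper. The last step of the proof given there
cancels the factor $f_i'/f_i$, which vanishes when $f_i$ is constant.

\section{Examples}

The simplest member of the family \eqref{exc} can be checked without any of the
preceding theory. Take
\[
H_1\la_i^6+H_2\la_i^4+H_3\la_i^3+H_4\la_i^2+H_5\la_i+H_6
=\tfrac12(-1)^{i-1}\mu_i^2+\sigma_i(\la_i)
\]
on the region $\la_1>\dots>\la_6>0$. Up to sign, $D$ is the Vandermonde determinant
times $Q=\la_1+\dots+\la_6$, and the $D_i$ are Vandermonde determinants. The metric
\begin{equation}\label{ex}
g=Q\sum_{i=1}^6|\Delta_i|\,d\la_i^2
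\end{equation}
is Riemannian, and $u=Q$. Hence
\[
\Gamma_i=-\frac2Q,\qquad \pr_i\Gamma_i-\tfrac12\Gamma_i^2=0,\qquad
\pr_j\Gamma_i=\frac2{Q^2}\ne0 .
\]
So the six operators \eqref{q} commute for all potentials $\sigma_i$, but the
Schr\"odinger equation is not freely separable. The conformally flat metric
$(x_1+\dots+x_6)\sum_idx_i^2$ is another example of type~(C), with $u=\sum_ix_i$.

Type (D) cannot be omitted from Theorem~\ref{main}. For $x>y>0$ consider the
ten-dimensional metric
\[
g=(x^2-y^2)(x^2dx^2+y^2dy^2)+(x+y)\sum_{k=1}^4dz_k^2+(x-y)\sum_{k=5}^8dz_k^2 .
\]
The functions $1/(x\pm y)=(x\mp y)/(x^2-y^2)$ are separable potentials of the base.
The function \eqref{v} is
\[
v=\frac{x^2-y^2}{\sqrt{xy}},\qquad\text{and}\qquad
\frac{\pr_x^2v}{v}=\frac3{4x^2},\qquad \frac{\pr_y^2v}{v}=\frac3{4y^2}.
\]
So the pre-Robertson condition holds and the Robertson condition fails. In any
representation \eqref{wp} in these coordinates the base must contain $x$ and $y$.
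This excludes (A), and also (B) since $v$ is not factorized. The coordinates split
off no direct factor, which excludes (C).

\section{On other admissible quantizations}

Since $|\det g|^{1/2}K_r^{ii}/u^2$ does not depend on $\la_i$, the operators
\eqref{q} satisfy
\[
u\,\hat H_r\,u^{-1}=\sum_i(S^{-1})_{ri}
\left[-\tfrac12\hslash^2f_i\left(\pr_i^2-\frac{\pr_i^2u}{u}\right)+\sigma_i\right].
\]
Under the pre-Robertson condition the $i$th bracket involves $\la_i$ alone. The
joint eigenvalue problem then has solutions $\Psi=u^{-1}\prod_i\psi_i(\la_i)$, where
the $\psi_i$ solve ordinary differential equations. Thus the exceptional systems are
$R$-separable with a factor $R=1/u$ that is not factorized. Nontrivial
$R$-separation of the Helmholtz equation was discovered by Kalnins and Miller
\cite{KM}, who considered the three-dimensional analogue of \eqref{ex}. By
Theorem~\ref{five}, for $n\leqslant5$ a St\"ackel system with such a factor $1/u$
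never has commuting minimally quantized integrals.

If the terms $\pr_i^2u/u$ are deleted from the brackets, one obtains commuting
operators for every St\"ackel matrix. Up to conjugation and separable potentials,
this is the quantization of \cite{BMD,KrM}. It differs from the minimal one by a
potential of order $\hslash^2$. Theorem~\ref{main} describes the systems for which
integrability survives without such a correction.

\end{document}
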